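\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\stepheader}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title[Fireworks rigidity without clocks, causality, or convexity]{Fireworks rigidity and broken timelike scattering rigidity without clocks, causality, or convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a time-oriented Lorentzian manifold with boundary, of dimension at least three, is determined up to a constant factor by knowing which timelike geodesics entering it meet which lightlike geodesics leaving it. No lengths are measured. The only assumption is that no lightlike geodesic is trapped: the manifold may be noncompact, its boundary may have any shape, and it may contain closed timelike curves. The same holds for once-broken timelike geodesics.

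When lengths are included the manifold is determined up to isometry, and for the first kind of data this also holds in dimension two. In causal manifolds of dimension at least three, with arbitrary trapping, that data determines the region swept out by light rays joining boundary points transversely. Examples show that lengths are needed in dimension two, and that trapping and closed causal curves cannot both be allowed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Suppose that freely falling particles are sent into a region \(M\) of a spacetime, that each of them emits a flash when its clock shows a prescribed time, and that the light is recorded where it leaves \(M\). Larsson~\cite{Larsson} called these observations the \emph{fireworks data} of \(M\). He proved that they determine \(M\) up to isometry if \(M\) is compact, strongly causal, of dimension \(n\geq3\), and every interior point is reached through the interior by a future-directed timelike geodesic which starts transversely to the boundary~\cite[Theorem 2.4]{Larsson}. He expected the last condition to be unnecessary. Under a further convexity condition he obtained the same conclusion from the \emph{broken timelike lens data}, in which both parts of the broken geodesic are timelike~\cite[Theorem 3.3]{Larsson}. He also mentioned, without treating it, the problem of \emph{broken timelike scattering rigidity}, in which the lengths are left out of the data.

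We will remove all of these geometric hypotheses except one of their consequences, that light is not trapped. We will also show that the particles need no clocks.

In Riemannian signature, rigidity from once-broken geodesics and their lengths is due to Kurylev, Lassas, and Uhlmann~\cite{KLU10}. There is a Finsler version in~\cite{dHILS}, and Meyerson~\cite{Meyerson} studies related data on intersections of geodesics. All of these results use lengths. In Lorentzian signature, the conformal class of a region can be recovered from light observation sets~\cite{KLU18} or from a three-to-one scattering relation~\cite{FLO}, assuming global hyperbolicity. Hintz and Uhlmann~\cite{HU} recover it from light observed on a timelike null-convex boundary, assuming a proper time function and restrictions on conjugate points. We are not aware of a later improvement of the two theorems of Larsson quoted above.

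Light rays and free fall on a \emph{given} manifold determine the metric up to a constant. This goes back to Weyl~\cite{Weyl}; see also~\cite{EPS}. In our problem the manifold is not given, and the data says only that two geodesics meet somewhere. It does not say where, nor which geodesics pass through a common point.

\subsection{Main results}
We call \(M\) \emph{non-trapping} if every inextendible lightlike geodesic in \(M\) begins and ends on the boundary. Compact strongly causal manifolds are non-trapping (see Appendix~\ref{app:facts}). So is the solid cylinder \(\R\times\{|x|\leq1\}\) in Minkowski space, and so is its quotient by a time translation, which has a closed timelike geodesic through every point.

Our first main result is Theorem~\ref{thm:scattering}. It says that a non-trapping manifold of dimension \(n\geq3\) is determined, up to a constant factor on each component, by its fireworks data \emph{with all times deleted}. It is likewise determined by its broken timelike scattering data. The constant cannot be recovered from such data. If the lengths are kept, then either kind of data determines the manifold up to isometry. This contains both \cite[Theorem 2.4]{Larsson} and \cite[Theorem 3.3]{Larsson}. Without lengths the theorem is false for \(n=2\) (Example~\ref{ex:surface}).

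Our second main result is Theorem~\ref{thm:fireworks}, which concerns the full fireworks data. Its first part says that this data determines a non-trapping manifold in every dimension \(n\geq2\). Its second part allows arbitrary trapping. If \(n\geq3\) and there are no closed causal curves, then the data determines, up to isometry, the union of the light rays which join two boundary points through the interior and are transverse to the boundary. Example~\ref{ex:tubes} gives two non-conformal manifolds with the same fireworks data in which every point lies on such a ray. Thus one cannot drop both the non-trapping and the causality assumption, even when every point is visible. The manifolds in that example are noncompact. We do not know if there is a compact example of this kind, nor if the second part of Theorem~\ref{thm:fireworks} has an analogue without clocks.

\subsection{Reconstruction along light rays}
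The proof in~\cite{Larsson} labels a point by an initial velocity and a proper time. Without clocks we need other labels. Fix a light ray \(\gamma\), and consider the nearby timelike geodesics which meet it. To first order, those which meet it at \(\gamma(t)\) form half of a linear space \(L_t\) of Jacobi fields. We show that the data determines the union of the spaces \(L_t\), and that this union determines each \(L_t\) together with the affine parameter \(t\). This gives a correspondence between the points on corresponding light rays of two manifolds with the same data. The correspondence turns out to be given locally by homotheties.

It is classical to describe the light rays through a point by Jacobi fields~\cite{Low}. Jacobi fields along a light ray which represent nearly lightlike timelike geodesics were used by Ilmavirta and Uhlmann~\cite{IU} to find the conformal factor when the conformal class is known. For us their advantage is that they distinguish all points on the ray, even points at which light refocuses completely.

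The local argument applies only to rays which are transverse to the boundary. To pass across the other rays we attach the same collar to both manifolds, as is customary in lens rigidity. This step is common to both theorems, and we begin with it.

\section{Broken geodesics and chords}
Throughout, \((M,g)\) is a smooth time-oriented Lorentzian manifold with boundary, of dimension \(n\geq2\). By attaching a collar we regard \(M\) as a closed subset of a time-oriented Lorentzian manifold \(\tM\) without boundary. Let \(\gamma_v\) be the maximal geodesic in \(\tM\) with \(\dot\gamma_v(0)=v\). For \(v\in TM\), let \(I(v)\) be the largest interval containing \(0\) on which \(\gamma_v\) stays in \(M\). Thus geodesics in \(M\) may touch the boundary any number of times.

Let \(\pi\colon NM\to M\) be the bundle of future-directed lightlike vectors. Let \(E\) be the bundle of nonzero future-directed causal vectors based at \(\partial M\). It is a manifold whose boundary \(E^0\) consists of the lightlike vectors. For causal \(v\) we write \(|v|=\sqrt{-g(v,v)}\).

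\begin{defn}
A \emph{meeting} of \((\zeta,\nu)\in E\times E\) is a pair \((s,r)\in I(\zeta)\times I(\nu)\) with \(s\geq0\geq r\) and \(\gamma_\zeta(s)=\gamma_\nu(r)\). Its \emph{length} is \(s|\zeta|-r|\nu|\). Consider the triples \((\zeta,t,\nu)\) such that \(\zeta\) is timelike and \((\zeta,\nu)\) has a meeting of length \(t\).
\begin{itemize}
\item Those with \(\nu\) lightlike form the \emph{fireworks data}. The corresponding pairs \((\zeta,\nu)\) form the \emph{fireworks scattering data}.
\item Those with \(\nu\) timelike form the \emph{broken timelike lens data}. The corresponding pairs form the \emph{broken timelike scattering data}.
\end{itemize}
Two manifolds \(M_1\) and \(M_2\) have \emph{isomorphic} data of a given kind if the data of \(M_1\) is mapped onto that of \(M_2\) by a diffeomorphism \(F\colon E_1\to E_2\) which covers a diffeomorphism \(f\colon\partial M_1\to\partial M_2\).
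\end{defn}

We do not assume that \(F\) is linear or homogeneous, or that it preserves tangency to the boundary. An isomorphism in the sense of~\cite{Larsson} restricts to one in our sense, since the triples with \(t=0\) show which nonzero vectors belong to \(E\). We use \(F\) to identify \(E_1\) with \(E_2\). An index \(i\in\{1,2\}\) then shows in which manifold an object is computed.

\begin{defn}
A vector \(v\in TM\) is \emph{non-trapped} if \(I(v)\) is compact, and \(M\) is \emph{non-trapping} if all lightlike vectors are non-trapped. A \emph{chord} is a future-directed lightlike geodesic \(\gamma\colon[0,\ell]\to M\), with \(\ell>0\), which meets \(\partial M\) exactly at its endpoints and is transverse to \(\partial M\) there. We call \(\dot\gamma(0)\) its \emph{entry vector} and \(\dot\gamma(\ell)\) its \emph{exit vector}. The union of all chords is denoted by \(W\).
\end{defn}

By the implicit function theorem (compare~\cite[Lemma 2.2]{Larsson}), each \(\zeta\in E\) near an entry vector has \(I(\zeta)=[0,\ell(\zeta)]\), where \(\ell\) is smooth. For such \(\zeta\) put
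\[\Theta(\zeta,\tau)=\gamma_\zeta(\tau\ell(\zeta)),\qquad 0\leq\tau\leq1.\]
The map \((\zeta,\tau)\mapsto\dot\gamma_\zeta(\tau\ell(\zeta))\) is a diffeomorphism onto an open subset of the bundle of future-directed causal vectors of \(M\). In particular the entry vectors and the exit vectors form open subsets of \(E^0\), and \(W\) is open in \(M\).

We call a lightlike vector \emph{clean} if its geodesic in \(\tM\) is nowhere tangent to \(\partial M\).

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] The non-trapped vectors form an open set. If \((\zeta_k,\nu_k)\to(\zeta,\nu)\) in \(E\times E\), where \(\zeta\) and \(\nu\) are non-trapped, then every sequence of meetings of \((\zeta_k,\nu_k)\) has a subsequence converging to a meeting of \((\zeta,\nu)\).
\item[(b)] The clean vectors are dense in \(N\tM\), and dense among the vectors of \(E^0\) transverse to \(\partial M\). A clean non-trapped vector is tangent to a chord.
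\end{enumerate}
\end{lem}
\begin{proof}
If \(I(v)\) is compact, there are parameters arbitrarily close to either end of \(I(v)\) at which \(\gamma_v\) lies in the open set \(\tM\setminus M\). Hence for \(v'\) near \(v\) the interval \(I(v')\) is compact and lies in a prescribed neighborhood of \(I(v)\). This gives (a).

The map \((\xi,s)\mapsto\dot\gamma_\xi(s)\), from an open subset of \(E^0\times\R\) to \(N\tM\), is a map between manifolds of dimension \(2n-1\). It is critical exactly when \(\xi\) is tangent to \(\partial M\). By Sard's theorem the clean vectors are dense. If \(\xi\) is transverse, the map is a diffeomorphism near \((\xi,0)\). Since cleanness does not depend on \(s\), there are then clean vectors of \(E^0\) arbitrarily close to \(\xi\). Finally, a transverse intersection with \(\partial M\) at a parameter in \(I(v)\) can only occur at an end of \(I(v)\).
\end{proof}

By a \emph{homothety} we mean a diffeomorphism \(\phi\) with \(\phi^*g_2=cg_1\), where \(c>0\) is locally constant. The following definition describes what we will extract from the data.

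\begin{defn}
Let \(E_1\) and \(E_2\) be identified as above. A \emph{matching} is an open set \(G\subseteq E^0\) with the following properties.
\begin{itemize}
\item For \(i=1,2\), the set \(G\) is a dense subset of the set of entry vectors of \(M_i\).
\item Near each point of \(G\times[0,1]\) we have \(\Theta_2=\phi\circ\Theta_1\), where \(\phi\) is a homothety between open subsets of \(M_1\) and \(M_2\) which agrees with \(f\) at boundary points.
\end{itemize}
The matching is \emph{isometric} if these local homotheties are isometries.
\end{defn}

Different chords through the same point could a priori give different local homotheties. In the non-trapping case this does not happen.

\begin{prop}\label{prop:extension}
Let \(M_1\) and \(M_2\) be non-trapping, and let \(G\) be a matching, which is isometric if \(n=2\). Then \(f\) extends to a homothety \(\phi\colon M_1\to M_2\) with \(\Theta_2=\phi\circ\Theta_1\) on \(G\times[0,1]\).
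\end{prop}
\begin{proof}
We first show that the metrics agree to infinite order at the boundary, up to a factor. We then follow the light rays through a common collar.

\stepheader{Step 1: The differential along the boundary.}
Let \(B\subseteq\partial M_1\) be the set of endpoints of chords with entry vector in \(G\). It is open. It is dense by Lemma~\ref{lem:basic}(b), since there is a transverse lightlike vector at every boundary point. Near each \(x\in B\) the matching provides at least one local homothety \(\phi\), and so \(f^*g_2=cg_1\) on \(T\partial M_1\) near \(x\), with \(c\) a positive constant. If \(n\geq3\), the restriction of \(g_1\) to \(T\partial M_1\) is nowhere zero. Hence \(c\) is independent of the choice of \(\phi\) and extends smoothly to \(\partial M_1\). Since \(dc=0\) on a dense set, \(c\) is locally constant and positive. If \(n=2\) we have \(c=1\).

We claim that \(d\phi_x\) is independent of the choice of \(\phi\) and extends smoothly to all of \(\partial M_1\). This needs an argument because the boundary may be degenerate. Equip the bundle \(TM_1|_{\partial M_1}\oplus f^*TM_2\) with the form \(cg_1\oplus(-g_2)\), of signature \((n,n)\). The graph \(P\) of \(df\) is an isotropic subbundle of rank \(n-1\). The quotient \(P^\perp/P\) has signature \((1,1)\). So over a small ball in \(\partial M_1\), the isotropic \(n\)-planes containing \(P\) form two smooth subbundles \(\Lambda_+\) and \(\Lambda_-\). For \(x\in B\) in this ball, the graph of \(d\phi_x\) is \(\Lambda_+(x)\) or \(\Lambda_-(x)\).

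Over the ball choose orthonormal frames for \(cg_1\) and \(g_2\), oriented so that \(f\) preserves the induced boundary orientations. Each \(d\phi_x\) maps inward vectors to inward vectors, so it has determinant \(1\) in these frames. By Appendix~\ref{app:facts}, all of their graphs lie in one family of maximal isotropic subspaces, whereas \(\Lambda_+\) and \(\Lambda_-\) lie in different families. Thus the same sign occurs for all \(x\) and all \(\phi\). It follows that the graphs extend to a smooth subbundle \(\Lambda\) over \(\partial M_1\).

Homotheties preserve the Levi-Civita connection. Hence \(\Lambda\) is parallel over \(B\) for the direct sum of the two connections, and by density it is parallel everywhere. Parallel transport preserves both summands. So \(\Lambda\), which is transverse to both summands over \(B\), is transverse to them everywhere. It is therefore the graph of a smooth bundle isomorphism \(A\) extending \(df\), with \(A_x=d\phi_x\) for \(x\in B\). By continuity \(A\) maps inward vectors to inward vectors.

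\stepheader{Step 2: A common collar.}
Choose a transverse inward vector field \(X\) along \(\partial M_1\). For small \(\rho\geq0\), with a bound depending on \(x\), the maps
\[e_1(x,\rho)=\exp_x(\rho X),\qquad e_2(x,\rho)=\exp_{f(x)}(\rho AX)\]
are collar coordinates on \(M_1\) and \(M_2\). Near each point of \(B\times\{0\}\) we have \(e_2=\phi\circ e_1\), and so \(e_2^*g_2=c\,e_1^*g_1\) there. By density these two tensors have the same Taylor series at every point of \(\{\rho=0\}\).

Extend \(e_1^*g_1\) smoothly to an exterior collar \(O=\{-\epsilon(x)<\rho<0\}\), and extend \(e_2^*g_2\) by \(c\) times this extension. From now on we use the resulting smooth Lorentzian manifolds \(\tM_i=M_i\cup O\). The identification of the two copies of \(\overline O\) has differential \(A\) along the boundary.

\stepheader{Step 3: Extension to all lightlike vectors.}
Let \(w\in NM_1\). Choose \(s_-<0<s_+\) with \(\gamma^1_w(s_\pm)\in O\). For \(u\in N\tM_1\) near \(w\), let \(\beta_u\) be the maximal geodesic of \(\tM_2\) with \(\dot\beta_u(s_-)=\dot\gamma^1_u(s_-)\in TO\).

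Call \(u\) \emph{good} if \(\gamma^1_u|_{[s_-,s_+]}\) is transverse to \(\partial M_1\) and the finitely many chords it contains have entry vectors in \(G\). Transversality holds on an open dense set by Lemma~\ref{lem:basic}(b). On that set the entry vectors are locally given by submersions to \(E^0\). Hence the good vectors form an open dense set near \(w\). For good \(u\), keep the parts of \(\gamma^1_u\) in \(O\) and replace each chord by its image under the local homotheties. Their differentials at the endpoints equal \(A\), so the result is an unbroken geodesic. It is therefore \(\beta_u|_{[s_-,s_+]}\).

We claim that \(\beta_w\) is also defined on \([s_-,s_+]\). Suppose instead that its domain ends at \(s_*\leq s_+\). Approximating \(w\) by good vectors, we see that \(\dot\beta_w(s)=\dot\gamma^1_w(s)\) whenever \(s_-\leq s<s_*\) and \(\beta_w(s)\in O\). If this occurs for a sequence of parameters tending to \(s_*\), then the velocities converge along that sequence, and \(\beta_w\) extends past \(s_*\). Otherwise \(\beta_w\) eventually stays in \(M_2\) and is trapped. Both cases are contradictions.

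Thus \(u\mapsto\beta_u(0)\) is smooth near \(w\). On good vectors it equals \(\pi(u)\) if \(\pi(u)\in O\), and otherwise it is the image of \(\pi(u)\) under a local homothety of the matching. By density its derivative along the fibers of \(\pi\) vanishes. So \(\beta_u(0)=\phi_w(\pi(u))\) near \(w\), for a smooth map \(\phi_w\) defined on a connected neighborhood of \(\pi(w)\) in \(\tM_1\). Again by density, \(\phi_w\) is the identity at points of \(O\), maps points of \(M_1\) into \(M_2\), and satisfies \(\phi_w^*g_2=c'g_1\) with \(dc'=0\) and hence \(c'>0\). The germ of \(\phi_w\) is determined by the matching, and \(\phi_u\) agrees with \(\phi_w\) near \(\pi(u)\) when \(u\) is near \(w\).

\stepheader{Conclusion.}
If \(n\geq3\), the fibers of \(NM_1\) are connected, so the germ of \(\phi_w\) depends only on \(\pi(w)\). If \(n=2\), there are at most two germs at each point. A homothety of a connected set is determined by its value and differential at one point, so the set where the two germs agree is open and closed. This set contains \(\partial M_1\), where both germs are the identity on \(O\). Every component of \(M_1\) has boundary points, so the germs agree everywhere.

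In both cases we get a smooth map \(\phi\colon M_1\to M_2\) which extends \(f\), is locally homothetic, and satisfies \(\Theta_2=\phi\circ\Theta_1\). Exchanging the manifolds gives a map \(\phi'\) with \(\Theta_1=\phi'\circ\Theta_2\). The sets \(\Theta_i(G\times[0,1])\) are dense, so \(\phi'\) is the inverse of \(\phi\).
\end{proof}

\section{Fireworks and broken timelike scattering rigidity}
We begin by describing, to first order, the geodesics which meet a given light ray. Let \(\xi\in E^0\) be transverse to \(\partial M\), and write \(\gamma=\gamma_\xi\). Varying the initial velocity identifies \(V=T_\xi E\) with the space of Jacobi fields \(J\) along \(\gamma\) such that \(J(0)\) is tangent to \(\partial M\). This is a complement of \(\R\dot\gamma\) in the space of all Jacobi fields, and it has dimension \(2n-1\). Define linear forms \(a,b\) and subspaces \(L_s\) of \(V\) by
\[g(J(s),\dot\gamma(s))=b(J)+s\,a(J),\qquad L_s=\{J\in V\mid J(s)\in\R\dot\gamma(s)\}.\]
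Here \(a(J)=g(J',\dot\gamma)\) is the differential of \(\zeta\mapsto\frac12g(\zeta,\zeta)\). The form \(b(J)=g(J(0),\xi)\) is nonzero, because a lightlike vector normal to \(\partial M\) is tangent to it. Each \(L_s\) has dimension \(n\), and \(L_0\) is the tangent space of the fiber of \(E\). On \(L_s\) the form \(a\) is nonzero and
\begin{equation}\label{eq:ab}
b=-sa.
\end{equation}
In particular, a field with \(a(J)\neq0\) belongs to at most one \(L_s\).

\begin{lem}\label{lem:jacobi}
\leavevmode
\begin{enumerate}
\item[(a)] If \(s\neq s'\) lie in a given compact interval and are sufficiently close, then \(L_s+L_{s'}=V\). Hence a proper subspace of \(V\) contains \(L_s\) for only finitely many \(s\) in that interval.
\item[(b)] Suppose that \(\zeta_k,\xi_k\to\xi\), that \(\epsilon_k\to0^+\), and that \((\zeta_k-\xi_k)/\epsilon_k\to J\) in a chart of \(E\). If \(\gamma_{\zeta_k}(s_k)=\gamma_{\xi_k}(r_k)\), where \(s_k\) and \(r_k\) both tend to \(s\in I(\xi)\), then \(J\in L_s\).
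\end{enumerate}
\end{lem}
\begin{proof}
Nearby parameters are not conjugate. So every Jacobi field is the sum of one vanishing at \(s\) and one vanishing at \(s'\). Adding suitable multiples of \(\dot\gamma\) gives (a). For (b), use coordinates near \(\gamma(s)\). The difference \(\gamma_{\zeta_k}(s_k)-\gamma_{\xi_k}(s_k)\) equals both \(\epsilon_k(J(s)+o(1))\) and \((r_k-s_k)(\dot\gamma(s)+o(1))\). Hence \(J(s)\in\R\dot\gamma(s)\).
\end{proof}

We call a meeting \emph{parallel} if the two velocities at it are proportional, and a \emph{crossing} otherwise.

\begin{lem}\label{lem:crossing}
Let \(n\geq3\), and let \(\xi,\eta\in E^0\) be non-trapped, with \(\xi\) transverse to \(\partial M\). Then \((\xi,\eta)\) has finitely many crossings. For each of them there is a smooth function \(h(\zeta,\nu)\), defined near \((\xi,\eta)\), which vanishes whenever \((\zeta,\nu)\) has a meeting near that crossing, and whose differential in \(\zeta\) at \((\xi,\eta)\) is nonzero.
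\end{lem}
\begin{proof}
The meetings form a compact set. Near a parallel meeting the two geodesics coincide, so the parallel meetings form a relatively open subset. Each crossing is isolated. Hence there are finitely many crossings.

At a crossing \((s_0,r_0)\), choose coordinates in which the two velocities are the first two basis vectors. By the implicit function theorem, the first two components of the equation \(\gamma_\zeta(s)-\gamma_\nu(r)=0\) determine \((s,r)\) near \((s_0,r_0)\) as a smooth function of \((\zeta,\nu)\). Let \(h\) be the third component of the left hand side at this solution. Its differential in \(\zeta\) sends \(J\) to the third component of \(J(s_0)\), which is nonzero for some \(J\in V\).
\end{proof}

We can now prove our first main theorem.

\begin{thm}\label{thm:scattering}
Let \((M_1,g_1)\) and \((M_2,g_2)\) be non-trapping, time-oriented Lorentzian manifolds with boundary, of dimension \(n\geq3\). If they have isomorphic fireworks scattering data, or isomorphic broken timelike scattering data, then the boundary diffeomorphism \(f\) extends to a homothety \(M_1\to M_2\).

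If they have isomorphic fireworks data, or isomorphic broken timelike lens data, then \(f\) extends to an isometry.
\end{thm}
\begin{proof}
We will construct a matching. The scattering data enters only through the following observation. Let \(w\) be the velocity of a chord of \(M_1\) at an interior point \(p\). For causal \(v\in T_pM_1\) near \(w\), let \(\zeta(v)\) and \(\nu(v)\) be the velocities of \(\gamma^1_v\) at the past and future ends of \(I_1(v)\). Let \(t(v)\) be the parameter at which \(\gamma^1_{\zeta(v)}\) has velocity \(v\). These are smooth functions of \(v\). The differential \(d\zeta_w\) is an isomorphism of \(T_pM_1\) onto \(L^1_{t(w)}\), and \(a_1(d\zeta_w(Y))=g_1(Y,w)\).

If \(v\) is causal and \(u\) is lightlike, both near \(w\), then \((\zeta(v),\nu(u))\) lies in the closure of the scattering data of \(M_1\), of either kind. Lemma~\ref{lem:basic}(a), applied in \(M_2\), therefore shows that
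\begin{equation}\label{eq:meet}
(\zeta(v),\nu(u))\text{ has a meeting in }M_2.
\end{equation}

\stepheader{Step 1: Chords correspond to chords.}
Let \(\xi\) and \(\eta\) be the entry and exit vectors of a chord of \(M_1\). Suppose that \(\xi\) is an entry or exit vector in \(M_2\). This holds for an open dense set of \(\xi\) by Lemma~\ref{lem:basic}(b), since for \(n\geq3\) the vectors transverse to \(\partial M_2\) are dense in \(E^0\).

On \(V=T_\xi E\) we have the objects \(a_i\), \(b_i\), and \(L^i_s\). Both functions \(g_i(\zeta,\zeta)\) are defining functions of \(E^0\), so their quotient \(g_2(\zeta,\zeta)/g_1(\zeta,\zeta)\) has a limit \(\kappa>0\) at \(\xi\), and \(a_2=\kappa a_1\). Since \(F\) preserves fibers, \(L^1_0=L^2_0\).

Let \(h_1,\ldots,h_k\) be the functions given by Lemma~\ref{lem:crossing} for the crossings of \((\xi,\eta)\) in \(M_2\). Let \(H_j\subset V\) be the kernel of the differential of \(h_j\) in \(\zeta\). Call \(t\in(0,\ell_1(\xi))\) \emph{regular} if \(L^1_t\) is contained in no \(H_j\). By Lemma~\ref{lem:jacobi}(a), all but finitely many \(t\) are regular. Let \(K\) be the compact set of parameters \(s\) which occur in parallel meetings \((s,r)\) of \((\xi,\eta)\) in \(M_2\). We claim that
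\begin{equation}\label{eq:union}
L^1_t\subseteq\bigcup_{s\in K}L^2_s\qquad\text{for regular }t.
\end{equation}

Put \(w=\dot\gamma^1_\xi(t)\), and let \(J=d\zeta_w(Y)\) satisfy \(a_1(J)<0\) and \(J\notin\bigcup_jH_j\). For small \(\epsilon>0\) the vector \(w+\epsilon Y\) is timelike. By~\eqref{eq:meet}, the pair \((\zeta(w+\epsilon Y),\eta)\) has a meeting in \(M_2\). Along a sequence \(\epsilon\to0\) these meetings converge to a meeting \((s,r)\) of \((\xi,\eta)\). If it were a crossing, some \(h_j\) would vanish along the sequence, giving \(J\in H_j\). So it is parallel. Then \(\gamma^2_\eta\) is a reparameterization of \(\gamma^2_\xi\), with \(r\) corresponding to \(s\), and Lemma~\ref{lem:jacobi}(b) gives \(J\in L^2_s\). These fields \(J\) and their negatives are dense in \(L^1_t\), and the union in~\eqref{eq:union} is closed. This proves the claim.

If \(K\) were finite, each \(L^1_t\) in~\eqref{eq:union} would lie in one of finitely many proper subspaces, contrary to Lemma~\ref{lem:jacobi}(a). So \(K\) contains a positive number. It follows that \(\xi\) is the entry vector of a chord of \(M_2\), and that \(\eta\) is a positive multiple of the exit vector of that chord.

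Write \(\ell_i=\ell_i(\xi)\), and let \(t\) be regular. By \eqref{eq:ab} and~\eqref{eq:union}, the form \(b_2\) vanishes on \(L^1_t\cap\ker a_2\). Hence \(b_2=-\sigma(t)a_2\) on \(L^1_t\) for some number \(\sigma(t)\). The same two equations now show that \(\sigma(t)\in[0,\ell_2]\) and that every \(J\in L^1_t\) with \(a_2(J)\neq0\) lies in \(L^2_{\sigma(t)}\). Thus \(L^1_t=L^2_{\sigma(t)}\).

Choose a regular \(t_0\) so small that \(V=L^1_0+L^1_{t_0}\), and put \(m=\sigma(t_0)/t_0\). The form \(b_2-m\kappa b_1\) vanishes on both summands, so it is zero. Restricting it to \(L^1_t\) gives \(\sigma(t)=mt\). Since \(b_2\neq0\), we get \(0<m\leq\ell_2/\ell_1\). Exchanging the manifolds replaces \(m\) by \(1/m\), and so \(m=\ell_2/\ell_1\). By continuity in \(t\) we have shown that
\begin{equation}\label{eq:linear}
a_2=\kappa a_1,\qquad b_2=m\kappa b_1,\qquad L^1_t=L^2_{mt}\quad\text{for }0\leq t\leq\ell_1.
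\end{equation}

Let \(G\) be the set of vectors which are entry vectors in both manifolds. It is open, and by the above it is dense in the set of entry vectors of either manifold. Equation~\eqref{eq:linear} holds at every \(\xi\in G\), with \(m=m(\xi)\). Define a submersion \(\psi\), from an open subset of \(NM_1\) to \(M_2\), by
\[\psi(\dot\gamma^1_\xi(t))=\gamma^2_\xi(m(\xi)t),\qquad \xi\in G,\quad0\leq t\leq\ell_1(\xi).\]

\stepheader{Step 2: The map \(\psi\) is locally constant on the fibers of \(NM_1\).}
Fix \(\xi\in G\) and a regular \(t\), and let \(w=\dot\gamma^1_\xi(t)\in T_pM_1\). We will show that \(\psi(u)\) is constant for lightlike \(u\in T_pM_1\) near \(w\). Such vectors \(w\) are dense in the domain of \(\psi\), so the derivative of \(\psi\) along the fibers will then vanish everywhere.

Write \(\beta_v=\gamma^2_{\zeta(v)}\). By Step 1, the geodesic of \(M_2\) ending with \(\nu(u)\) is a reparameterization of the chord \(\beta_u\). So the meetings in~\eqref{eq:meet} can be written as
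\begin{equation}\label{eq:beta}
\beta_v(s)=\beta_u(r).
\end{equation}
For \(u=v=w\), the parallel meetings are those with \(s=r\), since a chord cannot retrace itself.

Fix an open ball \(D\subset T_pM_1\) whose closure consists of future-directed timelike vectors. Let \(Q\) be the set of pairs \((v,u)\) with \(v=u+\epsilon Y\), where \(Y\in D\), the number \(\epsilon>0\) is small, and \(u\) lies in a small connected neighborhood of \(w\) in the light cone. Then \(v\) is timelike, and \(Q\) is a connected open subset of the product of \(T_pM_1\) with the light cone. Let \(Q'\subseteq Q\) be the set where \(h_j(\zeta(v),\nu(u))\neq0\) for all \(j\). Since \(t\) is regular, these functions have nonzero differential in \(v\) near \((w,w)\). So \(Q'\) is dense in \(Q\).

For pairs in \(Q'\), all the meetings~\eqref{eq:beta} satisfy
\begin{equation}\label{eq:limit}
(s,r)\to(mt,mt)\qquad\text{as }(u,\epsilon)\to(w,0),
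\end{equation}
uniformly in \(Y\). Indeed, pass to a subsequence along which \(Y\) and \((s,r)\) converge, with \(Y\to Y_\infty\). By the definition of \(Q'\), the limiting meeting is not a crossing, so it has the form \((s_\infty,s_\infty)\). Lemma~\ref{lem:jacobi}(b) shows that \(d\zeta_w(Y_\infty)\in L^2_{s_\infty}\). This field also lies in \(L^1_t=L^2_{mt}\), and \(a_2\) does not vanish on it. Hence \(s_\infty=mt\).

Choose a small closed interval \(\Delta\subset(0,\ell_2)\) centered at \(mt\), such that the arcs \(\beta_v|_\Delta\) for \(v\) near \(w\) lie in one convex neighborhood. After shrinking \(Q\), equation~\eqref{eq:beta} has a solution in \(\Delta\times\Delta\) for every pair in \(Q'\), and by density for every pair in \(Q\). One arc is timelike and the other is lightlike, so the solution is unique. It is then continuous in \((v,u)\), and smooth by the implicit function theorem. Let \(q(v,u)\) be the point of intersection.

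Differentiating~\eqref{eq:beta} with respect to \(u\), in a direction tangent to the light cone, gives
\[\dot\beta_v(s)\,ds=J(r)+\dot\beta_u(r)\,dr.\]
Here \(J\in T_{\zeta(u)}E\) lies in \(L^1_{t(u)}\) and has \(a_1(J)=0\). By \eqref{eq:ab} and~\eqref{eq:linear} we get \(a_2(J)=b_2(J)=0\), so the right hand side is orthogonal to \(\dot\beta_u(r)\). The timelike vector \(\dot\beta_v(s)\) is not, and hence \(ds=0\). Thus \(q\) is locally independent of \(u\). Consequently, as \(v\) varies locally, \(q\) stays on two fixed arcs \(\beta_u|_\Delta\) and \(\beta_{u'}|_\Delta\). Since \(n\geq3\), we can choose them with \(\zeta(u)\) and \(\zeta(u')\) not proportional. They then belong to different chords and have at most one common point. So \(q\) is locally constant, and hence constant on \(Q\).

Finally, fix \(u\) and \(Y\), and write \(q=\beta_u(r)=\beta_{u+\epsilon Y}(s_\epsilon)\) with \(r,s_\epsilon\in\Delta\). As \(\epsilon\to0\) we have \(s_\epsilon\to r\), and Lemma~\ref{lem:jacobi}(b) gives \(d\zeta_u(Y)\in L^2_r\). By~\eqref{eq:linear} at \(\zeta(u)\), this forces \(r=m(\zeta(u))\,t(u)\). In other words \(\psi(u)=q\), as required.

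\stepheader{Step 3: The set \(G\) is a matching.}
By Step 2 we can write \(\psi=\phi\circ\pi\) locally, that is, \(\Theta_2=\phi\circ\Theta_1\). The map \(\phi\) is a local diffeomorphism because \(\psi\) is a submersion. It agrees with \(f\) at the initial points of chords, and by Step 1 also at their final points.

We have \(d\phi(\dot\gamma^1_\xi)=m\dot\gamma^2_\xi\). So at each point \(\phi^*g_2\) vanishes on an open subset of the light cone of \(g_1\). Since \(n\geq3\), this implies that \(\phi^*g_2=cg_1\) for a positive function \(c\). The curves \(\gamma^1_\xi\) are affinely parameterized geodesics for both \(g_1\) and \(cg_1\). By Appendix~\ref{app:facts}, \(dc(\dot\gamma^1_\xi)=0\). An open subset of the light cone spans the tangent space, so \(dc=0\). Thus \(G\) is a matching, and Proposition~\ref{prop:extension} proves the first statement of the theorem.

\stepheader{Step 4: Lengths determine the constant.}
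Let \(\xi\in G\). The differential \(d\phi\) sends \(\xi\) to \(m\) times the corresponding vector of \(M_2\), and it extends \(df\). Hence \(mb_2=cb_1\), and~\eqref{eq:linear} gives \(c=m^2\kappa\).

Suppose now that the data includes lengths, and let \((v,u)\in Q'\) be as in Step 2. The triple \((\zeta(v),\,t(v)|\zeta(v)|_1,\,\nu(u))\) lies in the closure of the data. By Lemma~\ref{lem:basic}(a), some meeting in \(M_2\) therefore satisfies
\[s\,|\zeta(v)|_2=t(v)\,|\zeta(v)|_1.\]
Divide by \(|\zeta(v)|_1\) and use~\eqref{eq:limit}. In the limit we get \(mt\sqrt\kappa=t\), so \(c=1\). Every component of \(M_1\) contains a chord with entry vector in \(G\), so \(\phi\) is an isometry.
\end{proof}

The proof uses the data only in an arbitrarily small neighborhood of \(E^0\times E^0\). It is therefore enough to send in particles which are nearly as fast as light. The restriction on the dimension, on the other hand, cannot be removed.

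\begin{example}\label{ex:surface}
Let \(\chi\geq0\) be smooth with support \([-\frac18,\frac18]\). On \([0,1]\times S^1\) let
\[g_i=\Omega_i(t)^2(-dt^2+dx^2),\qquad\Omega_1(t)=1+\chi(t-\tfrac12),\quad\Omega_2(t)=1+\chi(t-\tfrac14).\]
These manifolds are compact and strongly causal, and the metrics agree near the boundary. A unit speed timelike geodesic with conserved momentum \(k=\Omega_i^2\dot x\) satisfies
\[\frac{dx}{dt}=\frac{k}{\sqrt{k^2+\Omega_i(t)^2}},\]
and the lightlike geodesics correspond to \(k=\pm\infty\). The total change of \(x\) is the same for both metrics, so causal geodesics have the same endpoints and final directions. For two causal geodesics lifted to \([0,1]\times\R\), the difference of their \(x\)-coordinates is monotone in \(t\). Whether they meet is therefore decided by their endpoints. Hence both kinds of scattering data agree.

A homothety between these manifolds would be an isometry, since the boundary circles have equal lengths. But the proper times from the two boundary circles to the support of the curvature are \(\frac38\) and \(\frac38\) for \(g_1\), and \(\frac18\) and \(\frac58\) for \(g_2\). So there is no homothety.
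\end{example}

\section{Fireworks rigidity}
With clocks we can treat surfaces, and also manifolds with trapped light rays. For \(p\in M\), let \(\Sigma(p)\) be the set of \(\eta\in E^0\) such that \(\gamma_\eta(r)=p\) for some \(r\leq0\) in \(I(\eta)\). For timelike \(\zeta\) and \(t\geq0\), consider the set of \(\eta\) such that \((\zeta,t,\eta)\) belongs to the fireworks data. It equals \(\Sigma(\gamma_\zeta(t/|\zeta|))\) if \(t/|\zeta|\in I(\zeta)\), and otherwise it is empty. Taking \(t=0\), we see that isomorphic fireworks data gives \(\Sigma_2\circ f=\Sigma_1\) on \(\partial M_1\).

The first step of the next proof adapts an observation from~\cite{Larsson}: a point cannot move continuously while \(\Sigma\) stays fixed.

\begin{prop}\label{prop:timed}
Let \(M_1\) and \(M_2\) have isomorphic fireworks data. Suppose that \(n\geq3\), or that \(n=2\) and both manifolds are non-trapping. Then they have the same set \(G\) of entry vectors, this set is an isometric matching, and \(\Sigma_2\circ\Theta_2=\Sigma_1\circ\Theta_1\) on \(G\times[0,1]\).
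\end{prop}
\begin{proof}
We construct the local isometries from timelike geodesics close to a chord.

\stepheader{Step 1: Few points have the same set \(\Sigma\).}
We claim that for \(p\) in a dense subset of \(W_1\), the set
\[Z_p=\{q\in M_2\mid\Sigma_2(q)=\Sigma_1(p)\}\]
is countable.

Let \(n\geq3\). The vectors transverse to \(\partial M_2\) are open and dense in \(E^0\). So a dense set of interior points \(p\in W_1\) lie on a chord whose exit vector is transverse to \(\partial M_2\). Varying the velocity at \(p\), we see that \(\Sigma_1(p)\) contains an \((n-1)\)-dimensional manifold of such vectors. A maximal geodesic in \(M_2\) can be transverse to the boundary only at its ends, so it accounts for at most two half-lines of these vectors. Hence \(Z_p\) lies on two different maximal geodesics of \(M_2\). Their intersections are nowhere parallel, so they are isolated in the parameters, and there are countably many.

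Let \(n=2\), and fix \(q_0\in Z_p\) if \(Z_p\) is nonempty. For \(q\in Z_p\), the geodesics in both lightlike directions at \(q\) end with vectors in \(\Sigma_2(q)=\Sigma_2(q_0)\), so they pass through \(q_0\). Thus \(q\) is a transverse intersection or self-intersection of the at most two lightlike geodesics through \(q_0\). Again there are countably many such points.

\stepheader{Step 2: Local isometries.}
Let \(\xi\) be an entry vector of \(M_1\). Choose a neighborhood \(U\) of \(\xi\) in \(E\) with \(\Theta_1(U\times[0,1])\subseteq W_1\). The sets \(\Sigma_1\) are nonempty on \(W_1\). So for timelike \(\zeta\in U\), the data shows that
\[\Phi(\zeta,\tau)=\gamma^2_\zeta\bigl(\tau\ell_1(\zeta)|\zeta|_1/|\zeta|_2\bigr),\qquad0\leq\tau\leq1,\]
is defined, lies in \(M_2\), and satisfies \(\Sigma_2\circ\Phi=\Sigma_1\circ\Theta_1\). By Step 1, \(\Phi\) is locally constant on the fibers of \(\Theta_1\) over a dense set of points. By continuity \(d\Phi\) vanishes on \(\ker d\Theta_1\) everywhere.

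A neighborhood of \((\xi,\tau)\) in \(U\times[0,1]\) is the product of a neighborhood of \(\Theta_1(\xi,\tau)\) in \(M_1\) with a half-ball, whose interior corresponds to the timelike vectors. On the timelike part we therefore have \(\Phi=\phi\circ\Theta_1\), where \(\phi\) is a smooth map from that whole neighborhood in \(M_1\) to \(M_2\), and \(\Sigma_2\circ\phi=\Sigma_1\). At each point, \(d\phi\) preserves the lengths of an open set of timelike vectors. Hence \(\phi^*g_2=g_1\). In particular \(\phi\) maps interior points to interior points.

\stepheader{Step 3: The endpoints.}
Near \(\tau=0\), the map \(\phi\) agrees with \(f\) on the boundary by construction. Near \(\tau=1\), consider a boundary point \(y=\Theta_1(\zeta,1)\) with \(\zeta\) timelike. Put \(q=\phi(y)\) and \(z=f(y)\), so that \(\Sigma_2(q)=\Sigma_2(z)\). We will show that \(q=z\). By continuity and Lemma~\ref{lem:basic}(b), we may assume that there is a clean vector \(\eta\) of \(M_2\) at \(z\).

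Suppose that \(q\neq z\). Since \(\eta\in\Sigma_2(z)=\Sigma_2(q)\), we have \(q=\gamma^2_\eta(r)\) for some \(r<0\) in \(I_2(\eta)\). If \(q\in\partial M_2\), then \(\dot\gamma^2_\eta(r)\) is transverse and points inward. It then belongs to \(\Sigma_2(q)\) but not to \(\Sigma_2(z)\), which is a contradiction. If \(q\) is an interior point, then \(\gamma^2_\eta\) runs from \(q\) through the interior to a transverse exit, so \(\Sigma_2\) is nonempty near \(q\). The geodesic \(\gamma^2_\zeta\) continues past \(q\), so the data contains a triple \((\zeta,t,\eta')\) with \(t>\ell_1(\zeta)|\zeta|_1\). This is impossible in \(M_1\). Hence \(q=z\).

\stepheader{Conclusion.}
The maps \(\phi\) are local isometries which agree with \(f\) on the boundary. Those belonging to nearby points of \((U\cap E^0)\times[0,1]\) agree, since they are all determined by \(\Phi\). They therefore carry the chord of \(\xi\) to a chord of \(M_2\), with entry vector \(d\phi(\xi)\). For timelike \(\zeta\) near \(\xi\), the vector \(d\phi(\zeta)\) is a positive multiple of \(F(\zeta)\), and by continuity the same holds for \(\xi\). So \(\xi\) is an entry vector of \(M_2\). Affine parameters are preserved, so \(\Theta_2=\phi\circ\Theta_1\) locally on \((U\cap E^0)\times[0,1]\). Exchanging the manifolds shows that the two sets of entry vectors are equal.
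\end{proof}

\begin{thm}\label{thm:fireworks}
Let \((M_1,g_1)\) and \((M_2,g_2)\) be time-oriented Lorentzian manifolds with boundary, of dimension \(n\), with isomorphic fireworks data.
\begin{enumerate}
\item[(a)] If \(n\geq2\) and both manifolds are non-trapping, then \(f\) extends to an isometry \(M_1\to M_2\).
\item[(b)] If \(n\geq3\) and neither manifold contains a closed causal curve, then there is an isometry \(W_1\to W_2\) between the unions of their chords, which agrees with \(f\) on \(W_1\cap\partial M_1\).
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Propositions \ref{prop:timed} and~\ref{prop:extension}.

For (b), let \(p=\Theta_1(\xi,\tau)\) with \(\xi\in G\). We will show that \(\Theta_2(\xi,\tau)\) depends only on \(p\). Put
\[P_i=\{q\in M_i\mid\Sigma_i(q)=\Sigma_1(p)\}.\]
A chord through one point of \(P_i\) contains all of \(P_i\), because its exit vector belongs to \(\Sigma_1(p)\). Since \(n\geq3\), there are two different chords through \(p\), so \(P_1\) is finite by Lemma~\ref{lem:crossing}.

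By causality the chords are injective curves. The bijection \(\Theta_1(\xi,\tau')\mapsto\Theta_2(\xi,\tau')\) between the two chords of \(\xi\) preserves \(\Sigma\), by Proposition~\ref{prop:timed}. It therefore restricts to a bijection \(P_1\to P_2\) which preserves the order along the chords. This order is the restriction to \(P_i\) of the causal order of \(M_i\), so it does not depend on \(\xi\). Between two finite totally ordered sets there is at most one order-preserving bijection. Hence the image of \(p\) does not depend on \(\xi\).

Thus \(\phi(\Theta_1(\xi,\tau))=\Theta_2(\xi,\tau)\) defines a map \(W_1\to W_2\). By Proposition~\ref{prop:timed} it is a local isometry which agrees with \(f\) on the boundary. Exchanging the manifolds gives its inverse.
\end{proof}

Some hypothesis is needed in order to determine all of \(M\), even in the compact case. On \([0,1]\times T^{n-1}\), let the light cones turn through half a revolution, so that all future-directed causal vectors point strictly inward along both boundary components. Then the data consists only of the triples \((\zeta,0,\nu)\) with \(\zeta\) and \(\nu\) based at the same point, and it does not change under conformal changes of the metric. Here no interior point is visible. Our last example shows that rigidity can fail even when every point is visible.

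\begin{example}\label{ex:tubes}
For each \(n\geq2\) we construct connected, non-conformal manifolds \(M_1\) and \(M_2\) which have the same fireworks data and satisfy \(W_i=M_i\).

Consider \(\R\times S^{n-1}\) with the product of \(-dt^2\) and the round metric. The translation \(S(t,x)=(t+2\pi,x)\) maps each lightlike geodesic to itself. Let \(z\) be a unit speed great circle. For small \(\delta>0\) define two tubes
\[T_\pm=\{(t,x)\mid0\leq t\leq8\pi,\ \operatorname{dist}(x,z(\pm t))<\delta\}.\]
The boundary of each consists of a bottom disk and a top disk. Every point of a tube lies on a chord \(t\mapsto(t,Rz(\pm t))\), where \(R\) is a rotation in one plane by an angle less than \(\delta\). The tubes intersect only where \(t\) is within \(\delta\) of \(\pi\Z\). Let \(C\) be the part of the intersection near \(t=3\pi\).

Form \(M_1\) from the disjoint union of the tubes by gluing along \(C\) and \(S(C)\) with the identity. Form \(M_2\) by gluing \(C\subset T_+\) to \(S(C)\subset T_-\) with \(S\), and \(S(C)\subset T_+\) to \(C\subset T_-\) with \(S^{-1}\). The gluing maps are isometries between open sets, with closed graphs in \(T_+\times T_-\), so both spaces are Hausdorff Lorentzian manifolds. The function \(t\) is a time function on \(M_1\). In \(M_2\), the parts of the two axes with \(3\pi\leq t\leq5\pi\) form a closed causal curve. So the manifolds are not conformal.

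Follow a lightlike geodesic backwards from the top of a tube. If it reaches a glued region, then it has stayed in that tube for more than a period, and so it never leaves the tube. Hence in both manifolds \(\Sigma=\Sigma_+\cup\Sigma_-\), where \(\Sigma_\pm\) is computed in \(T_\pm\) and is empty outside \(T_\pm\). For the same reason, \(\Sigma_\pm(Sp)=\Sigma_\pm(p)\) for \(p\in T_\pm\) with \(|t(p)-3\pi|<1\).

Let \(X_i\subset M_i\) be the union of \(T_+\) with the two pieces of \(T_-\) where \(|t-3\pi|<1\) and \(|t-5\pi|<1\). The identity on \(T_+\), together with \(S^{\pm1}\) on the two pieces, is an isometry \(X_1\to X_2\) which preserves \(\Sigma\). Regard \(X_1\) as a subset of \(\R\times S^{n-1}\). If \(\delta\) is small, a timelike geodesic which stays in \(T_+\) for \(0\leq t\leq2\pi\) stays within spatial distance \(1\) of the axis of \(T_+\) for \(0\leq t\leq8\pi\). It cannot reach the ends of the two pieces, which are at distance at least \(2-\delta\) from that axis. So the timelike geodesics of \(M_i\) starting at the bottom of \(T_+\) stay in \(X_i\), and they give the same triples in both manifolds. The same argument applies with the tubes exchanged, and vectors at the top disks give only triples with \(t=0\). Hence the fireworks data agree.
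\end{example}

\appendix
\section{Some standard facts}\label{app:facts}

\subsubsection*{Convexity and causality}
Every point of \(\tM\) has a \emph{convex} neighborhood, in which any two points are joined by a unique geodesic~\cite[Chapter 5]{ONeill}. Geodesic arcs in such a neighborhood are injective, and two arcs with two common points overlap.

Under strong causality, an inextendible causal curve cannot stay in a compact set~\cite[Lemma 14.13]{ONeill}. The argument also applies with boundary. A trapped lightlike geodesic in a compact manifold has an accumulation point to which it does not converge. It therefore leaves and re-enters every sufficiently small neighborhood of that point, which violates strong causality. So compact strongly causal manifolds are non-trapping.

\subsubsection*{Conformal changes}
If \(\gamma\) is an affinely parameterized lightlike geodesic of \(g\), then its acceleration for the metric \(cg\) is \(c^{-1}dc(\dot\gamma)\dot\gamma\). This is immediate from the Koszul formula.

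\subsubsection*{Isotropic subspaces}
For a nondegenerate quadratic form on \(\mathbb C^{2n}\), the space of \(n\)-dimensional isotropic subspaces has two connected components, called \emph{families}. Two such subspaces lie in the same family exactly when the dimension of their intersection is congruent to \(n\) modulo \(2\)~\cite[Chapter 6, Section 1]{GH}. We apply this to real forms by complexifying. For a form \(g\oplus(-g)\), the graphs of the linear isometries of \(g\) with determinant \(1\) all lie in one family, since \(SO(n,\mathbb C)\) is connected.

\end{document}
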